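\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Hh}{{\dot H^{1/2}}}
\newcommand{\Ho}{{\dot H^{1}}}
\newcommand{\Airy}{e^{t\partial_x^3}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title{A short proof of nearly linear dynamics for periodic KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Miura transform is used to give a short proof of the theorem of
Erdo\u{g}an, Tzirakis and Zharnitsky that high frequency solutions of the
periodic KdV equation stay close to the linear evolution. The proof needs one
differentiation by parts and one trilinear estimate, which follows from a
partial fraction identity. It also removes the loss in the exponent of the
original bound. A brief additional argument gives the optimal time scale of the
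approximation.
\end{abstract}

\maketitle

\section{Introduction}

Waves on a circle cannot disperse to infinity, but fast oscillation in time can
still average out their nonlinear interaction. For the KdV equation, Erdo\u{g}an,
Tzirakis and Zharnitsky \cite{etz1} showed that this makes high frequency
solutions evolve almost linearly. In \cite{etz} they obtained such a result
assuming only that the data has unit $L^2$ norm and a small $H^{-1/2}$ norm
$\eps$. Their bound for the $L^2$ distance to the linear solution is
$C_\delta(\eps^2+t\eps^{1-\delta})$, for any small $\delta>0$.

The aim of this note is to give a simpler proof of that theorem. We obtain it
with $\delta=0$.

\begin{theo}\label{theo:main}
There are absolute constants $C$ and $\eps_0\in(0,1)$ with the following
property. Let $u$ solve
\[
u_t=u_{xxx}+uu_x,\qquad u(x,0)=\phi(x),\qquad
x\in\mathbb T=\mathbb R/2\pi\mathbb Z,
\]
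where $\phi$ is real, has mean zero, and satisfies
\[
\|\phi\|_2\le 1,\qquad \|\phi\|_{\dot H^{-1/2}}\le\eps\le\eps_0 .
\]
Then for all $t\geq 0$
\[
\|u(t)-\Airy\phi\|_2\le C(\eps^2+t\eps).
\]
\end{theo}

Here, for $f=\sum_k f_ke^{ikx}$, we set
\[
\|f\|_2^2=\frac1{2\pi}\int_{\mathbb T}|f|^2dx=\sum_k|f_k|^2,\qquad
\|f\|_{\dot H^s}^2=\sum_{k\ne0}|k|^{2s}|f_k|^2 .
\]
Using the measure $dx$, or the inhomogeneous Sobolev norm, changes only the
constants. Thus Theorem~\ref{theo:main} contains \cite[Theorem 1]{etz}. In
Section~\ref{sec:sharp}, which is not needed for Theorem~\ref{theo:main}, we
improve $t\eps$ to $t\eps^2$ and show that this power is optimal.

From the theory of KdV we use only Bourgain's well-posedness theorem \cite{bo},
which is also the starting point in \cite{etz}. For real mean zero
$\phi\in L^2(\mathbb T)$ it provides a global solution
$u\in C(\mathbb R;L^2)$, which conserves the mean and the $L^2$ norm and is
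smooth when $\phi$ is smooth. For each $t$ the map $\phi\mapsto u(t)$ is
continuous in $L^2$. Truncating the Fourier series of $\phi$ preserves our
hypotheses, so from now on we assume that $\phi$ and $u$ are smooth.

The idea of the proof is the following. The hypothesis concerns the $H^{-1/2}$
norm, which is not conserved. The proof in \cite{etz}, the simplest previous
one known to us, differentiates by parts twice in the manner of Babin, Ilyin and
Titi \cite{bit}. It bounds the resulting quadratic, cubic and quartic terms both
in $L^2$ and in $H^{-1/2}$, and propagates the smallness by a continuity
argument. We write instead
\[
u=w_x-\tfrac16\big(w^2-\|w\|_2^2\big),
\]
where $w$ solves the modified KdV equation. This has three consequences.

\smallskip
\noindent a) The smallness is now carried by a conserved quantity. For all times
$\|w\|_2\le2\eps$ and $\|w_x\|_2\le1$, so no continuity argument is needed.

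\smallskip
\noindent b) The nonlinearity of the new equation is $O(\eps)$ in $L^2$. After
one differentiation by parts we can therefore treat it as a single function,
without expanding it in Fourier modes.

\smallskip
\noindent c) The boundary term and the remainder are then given by the same
trilinear operator. It is bounded by the Cauchy--Schwarz inequality, with no
division of the frequencies into cases.

\smallskip
The transformations we use are known. The substitution is due to Miura
\cite{miura}. Its mean zero version was used by Colliander, Keel, Staffilani,
Takaoka and Tao \cite{ckstt,ckstt2} and by Kappeler and Topalov \cite{kt}. In
particular, \cite{ckstt2} inverts it from $H^{-1/2}$ to $H^{1/2}$ in order to
transfer a different approximation theorem from modified KdV to KdV. The
separation of the resonant term goes back to \cite{bo}. Integration by parts in
time for modified KdV appears in Takaoka and Tsutsumi \cite{tt} and, in the form
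used below, in Kwon and Oh \cite{ko}, who estimate the same operator by a case
analysis. Our contribution is to combine these tools through a) and b), and to
replace the case analysis by the identity \eqref{pf}. The price is that the
Miura transform is special to KdV, while the method of \cite{etz} does not
depend on such a structure.

Two later works compare KdV with a linear flow in a smoother norm. Erdo\u{g}an
and Tzirakis \cite{et} combine one differentiation by parts with Bourgain's
spaces, and Kappeler, Schaad and Topalov \cite{kst} use Birkhoff coordinates.
Neither technique is needed here.

\section{Normal form reduction using the Miura transform}

In this section we pass from $u$ to $w$ and differentiate by parts once.
Throughout, $A\les B$ and $A=O(B)$ mean $|A|\le CB$ with $C$ absolute. We use
two standard Sobolev inequalities for mean zero functions on $\mathbb T$:
\begin{equation}\label{sob}
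\|fg\|_2\les\|f\|_\Hh\|g\|_\Hh,\qquad \|f\|_\infty^2\les\|f\|_2\|f_x\|_2 .
\end{equation}
The first comes from the embedding $H^{1/2}\subset L^4$, and the second from the
fundamental theorem of calculus.

\medskip
\noindent{\em The initial data.}
Let $\partial_x^{-1}$ multiply the $k$th Fourier coefficient by $1/(ik)$ for
$k\neq0$ and discard the mean. Consider the map
$\psi\mapsto\partial_x^{-1}(\phi+\psi^2/6)$ on the ball of real mean zero
functions with $\|\psi\|_\Hh\le2\eps$. By \eqref{sob}, its values have norm at
most $\eps+O(\eps^2)$ and its Lipschitz constant is $O(\eps)$. For small
$\eps_0$ it therefore has a fixed point $\psi$, and
\begin{equation}\label{data}
\phi=\psi_x-\tfrac16(\psi^2-\mu),\qquad \mu:=\|\psi\|_2^2,\qquad
\|\psi\|_\Hh\le2\eps .
\end{equation}
This equation gives $\psi\in H^1$, and then $\psi\in C^\infty$ by induction.

\medskip
\noindent{\em The evolution.}
We recall why \eqref{data} persists in time. Put $V=u/3+\mu/9$ and let $w$ solve
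\begin{equation}\label{transport}
w_t=(u_x+Vw)_x,\qquad w(0)=\psi .
\end{equation}
(This is the time part of the Lax pair \cite{lax}, written for a logarithmic
derivative.) It is a linear transport equation with smooth coefficients, so the
method of characteristics gives a global, smooth, real solution. The function
$E=w_x-\frac16(w^2-\mu)-u$ vanishes at $t=0$, and
\begin{align*}
E_t&=(\partial_x-\tfrac13w)(u_{xx}+\tfrac13u_xw+Vw_x)-u_{xxx}-uu_x\\
&=V(w_{xx}-\tfrac13ww_x)+\tfrac23u_x(w_x-\tfrac16w^2)-uu_x
=VE_x+\tfrac23u_xE .
\end{align*}
Hence $E\equiv0$, that is,
\begin{equation}\label{miura}
u=w_x-\tfrac16(w^2-\mu).
\end{equation}
Substituting this in \eqref{transport} gives the modified KdV equation
\begin{equation}\label{mkdv}
w_t=w_{xxx}+F,\qquad F=-\tfrac1{18}(w^3-3\mu w)_x=-\tfrac16(w^2-\mu)w_x .
\end{equation}
Both $w_t$ and $ww_t$ are $x$-derivatives, so $w$ has mean zero and
$\|w\|_2^2=\mu$ at all times. Moreover, the two terms on the right of
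\eqref{miura} are orthogonal, so $\|w_x\|_2\le\|u\|_2$. Thus for every $t$
\begin{equation}\label{cons}
\|w\|_2\le2\eps,\qquad \|w_x\|_2\le1 .
\end{equation}

\medskip
\noindent{\em Differentiation by parts.}
Fix $k\ne0$. Let $\sum^*$ denote the sum over $k_1+k_2+k_3=k$ with all
$k_j\notin\{0,k\}$, and write
\[
a=k-k_1,\qquad b=k-k_2,\qquad c=k-k_3 .
\]
In the convolution sum for $(w^3)_k$, each of the three conditions $k_j=k$
contributes $\mu w_k$. Any two of them together contribute $|w_k|^2w_k$, and all
three cannot hold at once. By inclusion and exclusion, \eqref{mkdv} becomes
\[
(\partial_t+ik^3)w_k=F_k
=\frac{ik}6|w_k|^2w_k-\frac{ik}{18}\sums w_{k_1}w_{k_2}w_{k_3}.
\]
Define a symmetric trilinear operator by $B(f,g,h)_0=0$ and
\[
B(f,g,h)_k=\sums\frac{k}{abc}\,f_{k_1}g_{k_2}h_{k_3}.
\]
Since $k^3-k_1^3-k_2^3-k_3^3=3abc$, the product rule gives
\[
(\partial_t+ik^3)B(w,w,w)_k=3ik\sums w_{k_1}w_{k_2}w_{k_3}+3B(w,w,F)_k .
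\]
Eliminating the starred sum between the two evolution equations, we arrive at
\begin{equation}\label{nf}
(\partial_t+ik^3)\Big(w+\frac1{54}B(w,w,w)\Big)_k
=\frac{ik}6|w_k|^2w_k+\frac1{18}B(w,w,F)_k .
\end{equation}

\section{Proofs}

Only one estimate for $B$ is needed.

\begin{prop}\label{prop:B}
For mean zero $f,g\in H^{1/2}$ and $h\in L^2$,
\[
\|B(f,g,h)\|_\Ho\le12\,\|f\|_\Hh\|g\|_\Hh\|h\|_2 .
\]
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\sigma(t)=\|w(t)\|_\Hh$. By \eqref{cons}, \eqref{sob} and
$0\le\mu\le\|w\|_\infty^2$, we have at all times
\[
\sigma^2\le\|w\|_2\|w_x\|_2\le2\eps,\qquad
\|F\|_2\le\|w\|_\infty^2\|w_x\|_2\les\eps .
\]
Proposition~\ref{prop:B} therefore gives
\begin{equation}\label{Bbound}
\|B(w,w,w)\|_\Ho+\|B(w,w,F)\|_\Ho\les\eps\sigma^2\les\eps^2 .
\end{equation}
Since $|k||w_k|^2\le\sigma^2$ and $\|w_x\|_2\le1$, the first term on the right
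of \eqref{nf} has $\Ho$ norm at most $\sigma^2$. Multiplying \eqref{nf} by
$e^{ik^3t}$, integrating in time and taking the $\Ho$ norm, we find
\[
d(t):=\|w(t)-\Airy\psi\|_\Ho\les\eps^2+\int_0^t\sigma(s)^2ds .
\]

It remains to return to $u$. By \eqref{data} and \eqref{miura},
\[
u(t)-\Airy\phi=\partial_x\big(w(t)-\Airy\psi\big)
-\tfrac16\big(w(t)^2-\mu\big)+\tfrac16\Airy(\psi^2-\mu).
\]
Subtracting the mean does not increase the $L^2$ norm, so by \eqref{sob} the
last two terms are $O(\sigma(t)^2+\eps^2)$ in $L^2$. The triangle inequality
gives $\sigma(t)\le2\eps+d(t)$ and $d(t)\le2$, whence
$\sigma(t)^2\les\eps^2+d(t)$. We conclude that
\begin{equation}\label{final}
\|u(t)-\Airy\phi\|_2\les\eps^2+\int_0^t\sigma(s)^2ds\le\eps^2+2t\eps ,
\end{equation}
which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Fix $k\neq0$ and let $m=k^2/(abc)$. From
$k=k_1+a=\frac12(a+b+c)=b+c-k_1$ we get
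\[
k^2=kk_1+ka=\tfrac12(a+b+c)k_1+(b+c-k_1)a .
\]
Division by $k_1abc$ yields the identity
\begin{equation}\label{pf}
\frac m{k_1}=\frac1{2ab}+\frac1{2ac}-\frac1{2bc}+\frac1{k_1b}+\frac1{k_1c}.
\end{equation}
Each of the pairs $(a,b)$, $(a,c)$, $(b,c)$, $(k_1,b)$, $(k_1,c)$ consists of
nonzero integers and determines the triple $(k_1,k_2,k_3)$. Hence the reciprocal
of its product, as a function of the triple, has $\ell^2$ norm at most
$\sum_{n\ne0}n^{-2}=\pi^2/3$. Using $2|k_1k_2|^{-1}\le k_1^{-2}+k_2^{-2}$ and
the symmetry of $m$, we obtain
\[
\sums\frac{m^2}{|k_1k_2|}\le\sums\frac{m^2}{k_1^2}
\le\Big(\frac72\cdot\frac{\pi^2}3\Big)^2<12^2 .
\]
The Cauchy--Schwarz inequality now gives
\[
|kB(f,g,h)_k|^2=\Big|\sums m\,f_{k_1}g_{k_2}h_{k_3}\Big|^2
\le12^2\sums|k_1||f_{k_1}|^2\,|k_2||g_{k_2}|^2\,|h_{k_3}|^2 ,
\]
and summing over $k$ finishes the proof.
\end{proof}

\section{Optimal time scale of the approximation}\label{sec:sharp}

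The term $t\eps$ in Theorem~\ref{theo:main} comes from the resonant term in
\eqref{nf}, which only rotates the Fourier coefficients. Absorbing it into a
phase, as in \cite{tt}, and adding a continuity argument gives the following
improvement.

\begin{theo}\label{theo:sharp}
Under the hypotheses of Theorem~\ref{theo:main}, for all $t\ge0$,
\[
\|u(t)-\Airy\phi\|_2\les\eps^2+t\eps^2 .
\]
The term $t\eps^2$ cannot be replaced by $t\eps^p$ with $p>2$.
\end{theo}

\begin{proof}
Let $\omega_k=\frac k6|w_k|^2$, which is real and satisfies $|\omega_k|\le1$.
Put $\theta_k(t)=\int_0^t\omega_k\,ds$ and $S(t)=\max_{[0,t]}\sigma$. For
$z=w+\frac1{54}B(w,w,w)$, equation \eqref{nf} reads
\[
(\partial_t+ik^3-i\omega_k)z_k
=\frac1{18}B(w,w,F)_k-\frac{i\omega_k}{54}B(w,w,w)_k .
\]
The integrating factor has modulus one. So \eqref{Bbound} gives, with an
absolute constant $C_1\ge1$,
\begin{equation}\label{phase}
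\big\|k\big(w_k(t)-e^{-ik^3t+i\theta_k(t)}\psi_k\big)\big\|_{\ell^2}
\le C_1\eps(1+t)S(t)^2 .
\end{equation}
In particular $S(t)\le2\eps+C_1\eps(1+t)S(t)^2$. Thus $S(t)=3\eps$ is possible
only if $\eps^2(1+t)\ge\kappa:=1/(9C_1)$. Since $S$ is continuous and
$S(0)\le2\eps$, we have $S(t)<3\eps$ as long as $\eps^2(1+t)<\kappa$. For these
times the claimed bound follows from the first inequality in \eqref{final}. For
all other times it holds because its left side is at most $2$.

For the last statement take $\phi=\sqrt2\cos Nx$ with $N$ large, so that
$\|\phi\|_2=1$ and $\eps=N^{-1/2}$. While $\eps^2(1+t)<\kappa$, the right side
of \eqref{phase} is at most $\eps$, and $u_N=iNw_N+O(\eps^2)$ by \eqref{miura}
and \eqref{sob}. It follows that $N|w_N|=2^{-1/2}+O(\eps)$, so that
$\theta_N(t)=\eps^2t/12+O(\eps)$ and
\[
u_N(t)=e^{i\eps^2t/12}\,e^{-iN^3t}\phi_N+O(\eps).
\]
At $t=\kappa\eps^{-2}/2$ the distance to the linear solution is therefore at
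least $2^{-1/2}|e^{i\kappa/24}-1|-O(\eps)$. This stays away from zero as
$N\to\infty$, whereas $\eps^2+t\eps^p\to0$ if $p>2$.
\end{proof}

\end{document}
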